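\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof}\qquad}{\hfill$\Box$\par\bigskip}

\begin{document}

\title{Pseudodifferential operators \\ and the wavelet transform \\ on arbitrary ultrametric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A unitary wavelet transform is constructed for every ultrametric space and every $\sigma$--finite measure for which the balls are measurable. In addition to ultrametric wavelets it has a continuous component, given by an operator of Hardy type.

We find a necessary and sufficient condition for an ultrametric pseudodifferential operator to be densely defined, and show that the transform diagonalizes all operators satisfying it. The spectrum need not be pure point: a normal operator in a separable Hilbert space is unitarily equivalent to one of these operators if and only if its spectrum contains zero.

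We also bound functions of these operators in $L^p$ with the optimal constant, and for nonnegative kernels we characterize the continuous functions which are uniformly bounded multipliers in $L^1$.
\end{abstract}

\section{Introduction}

The subject of this paper is the spectral theory of the operators
\begin{equation}\label{op}
Tf(x)=\int T(x,y)(f(x)-f(y))\,d\mu(y)
\end{equation}
on an ultrametric space $X$, where the kernel depends only on the smallest ball containing $x$ and $y$. The model example is the Vladimirov operator on the field of $p$--adic numbers \cite{VVZ}. Our aim is to diagonalize the operators (\ref{op}) with no assumption on the space.

In \cite{Koz02} the Vladimirov operator was diagonalized by $p$--adic wavelets. In \cite{KK} Khrennikov and Kozyrev dispensed with the group structure. They considered boundaries of locally finite trees, with a measure that divides each ball equally among its maximal subballs. They built wavelet bases on these spaces and proved that, for a nonnegative kernel satisfying a convergence condition, the wavelets are eigenvectors of (\ref{op}). In \cite{Koz}, see also \cite{KK2}, this was extended to general measures on such spaces and to complex kernels.

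In \cite{BGPW}, \cite{BK} a theory of hierarchical Laplacians on ultrametric spaces with compact balls was developed; see also \cite{Ki}. These are the operators (\ref{op}) with a positive kernel which decreases as the ball grows. Their spectrum is pure point and is the same in all $L^p$, $1\le p<\infty$. In \cite{BK} it was asked how general the spectrum can be, and a large class of closed sets was realized. Finite hierarchies, and graphons built from them, are treated in \cite{ML1}, \cite{ML2}. A recent survey is \cite{Wo}.

In all these spectral theorems the balls of positive measure form a locally finite tree, and the eigenvectors are complete. The first property fails for general measures on ${\mathbb C}_p$ or on infinite dimensional $p$--adic Banach spaces, where a ball may have infinitely many maximal subballs and the balls may be densely ordered. It also fails for the nonseparable spaces which represent general exchangeable coalescents \cite{FLS}.

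In the present paper $X$ is any ultrametric space, and $\mu$ is any $\sigma$--finite measure for which the balls are measurable. Balls may have zero or infinite measure. We show that the basis theorem of \cite{KK} holds on all separable spaces with a locally finite Borel measure, but is false in general. What the wavelets miss is described by the operator
\[
Rf(x)=f(x)-\frac{1}{\mu(D_x)}\int_{D_x}f\,d\mu ,
\]
where $D_x$ is the smallest ball of positive measure containing $x$, and by a residual subspace on which (\ref{op}) is already a multiplication operator. We obtain a unitary transform, independent of the kernel, which diagonalizes every densely defined operator (\ref{op}). This is our main result, Theorem \ref{main}.

Two further results follow. First, we answer the question of \cite{BK} for general spaces and kernels, up to unitary equivalence: the only restriction on a normal operator in a separable Hilbert space is that its spectrum contain zero. Second, we obtain sharp multiplier theorems in $L^p$. They show that the spectrum is independent of $p\in[1,\infty)$ for all nonnegative kernels, monotone or not. As far as we know, the theorem for $p=1$ is new even for the spaces of \cite{KK}.

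Several ingredients have predecessors. On the half--line $R$ is the identity minus the Hardy operator. Its unitarity is a theorem of Brown, Halmos and Shields \cite{BHS}. Versions for other measures on the line appear in \cite{EJ} and underlie the representation of martingales with one jump \cite{CM}. For the related Laplacian spectra of threshold graphs and their limit distributions see \cite{DHJ}. Our use of the balls $D_x$ is close to the backbone decomposition of \cite{FLS}. The estimate for $1<p<\infty$ is an application of Burkholder's inequality \cite{Bu84}, \cite{Bu88}, and the sampling argument which we combine with it comes from the theory of graph limits \cite{LS}.

The paper is organized as follows.

In Section 2 we describe the spaces and settle questions of measurability.

In Section 3 we construct the wavelet transform and determine when the wavelets form a basis.

In Section 4 we diagonalize the pseudodifferential operators.

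In Section 5 we find which normal operators arise in this way.

In Section 6 we study functions of the operators in $L^p$.

\section{Ultrametric spaces with measure}

Let $X$ be a metric space whose distance satisfies $|xy|\le\max(|xz|,|zy|)$. By a ball we mean any of the sets
\[
D(x,r)=\{y:|xy|\le r\},\ \ 0\le r<\infty;\qquad
D^-(x,r)=\{y:|xy|<r\},\ \ 0<r\le\infty .
\]
We write $S(x,r)=\{y:|xy|=r\}$. Every point of a ball is its center, and two balls are disjoint or nested. The union of a family of balls with a common point is a ball, and is the union of an increasing sequence of members of the family.

The smallest ball containing $x$ and $y$ is $\sup(x,y)=D(x,|xy|)$. For $x\ne y$ we call $I=\sup(x,y)$ a {\it vertex} and put $|I|=|xy|$. A vertex is the disjoint union of its maximal subballs $D^-(z,|I|)$, $z\in I$.

\begin{definition}\label{space}
An ultrametric measure space is an ultrametric space $X$ with a nonzero $\sigma$--finite measure $\mu$, defined on some $\sigma$--algebra which contains all balls. A ball $D$ is admissible if $0<\mu(D)<\infty$.
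\end{definition}

Nothing more is assumed unless it is stated. We denote by ${\cal B}$ the $\sigma$--algebra generated by the balls, by $\Omega_E$ the characteristic function of a set $E$, and by $f_D$ the mean of $f$ over an admissible ball $D$. Put
\[
\rho(x)=\inf\{r:\mu(D(x,r))>0\},\qquad D_x=D(x,\rho(x)).
\]
Every ball of positive measure which contains $x$ contains $D_x$. If $\rho(x)>0$, then $D^-(x,\rho(x))$ is a null set.

The distance need not be measurable on $X\times X$. The next lemma removes this difficulty.

\begin{lemma}\label{meas}
1) There is a sequence of points $a_n$ such that each ball of positive measure contains one of them.

2) The functions $\rho(x)$ and $\mu(D_x)$ are ${\cal B}$--measurable.

3) Let $K(x,y)$ depend only on $\sup(x,y)$ and be measurable in $y$ for each $x$. There is a symmetric jointly measurable function $\widetilde K$ which equals $K$ whenever $\mu(\sup(x,y))>0$. For each $x$ this inequality holds for almost all $y$.
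\end{lemma}

\begin{proof}
1) A disjoint family of sets of positive measure is countable. Hence there are countably many balls $D(x,q)$ of positive measure with rational $q$. Suppose a ball of positive measure contains none of them. Then it has the form $D(x,r)$, and all its subballs $D^-(z,r)$ are null. So it is minimal among the balls of positive measure. Such minimal balls are disjoint. It remains to choose a point in each ball of these two countable families.

2) The set $\{\rho<r\}$ is the union of the balls $D(x,q)$ of positive measure with rational $q<r$. Further, $\mu(D_x)$ is the supremum of $\mu(D(a_n,\rho(x)))$ over those $n$ for which $|a_nx|\le\rho(x)$, the empty supremum being zero.

3) The jointly measurable functions $d_n(x,y)=\max(|a_nx|,|a_ny|)$ satisfy $d_n(x,y)\ge|xy|$, with equality exactly when $a_n\in\sup(x,y)$. Let $n$ be the first index at which $d_n(x,y)$ attains its minimum. Put $\widetilde K(x,y)=K(a_n,x)$ if $|a_nx|\ge|a_ny|$, and $\widetilde K(x,y)=K(a_n,y)$ otherwise. If the minimum is not attained, put $\widetilde K(x,y)=0$. By 1) this function has the required properties. For fixed $x$, the points $y$ with $\mu(\sup(x,y))=0$ fill a union of null balls containing $x$, which is null.
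\end{proof}

Double integrals below are iterated integrals. They do not change when $K$ is replaced by $\widetilde K$, so Fubini's theorem applies to them.

Introduce the sets
\[
X_1=\{x: D_x \hbox{ is admissible}\},\qquad
X_c=\{x\in X_1:\ \mu(X_1\cap\{\rho=\rho(x)\})=0\}.
\]
The set $X_c$ is obtained from $X_1$ by removing countably many level sets of $\rho$. Hence both sets belong to ${\cal B}$, all level sets of $\rho$ in $X_c$ are null, and the balls $D_x$, $x\in X_1\setminus X_c$, form a countable family. If $x\in X_1$ and $\rho(x)=0$, then $\mu(\{x\})>0$ and $x\notin X_c$. If $x\in X_1$ and $\rho(x)>0$, then $D_x$ is a vertex with $|D_x|=\rho(x)$, and $\sup(x,y)=D_x$ for almost all $y\in D_x$.

\begin{lemma}\label{spheres}
Fix $a\in X$. Consider the points $y\ne a$ for which $\sup(a,y)$ is admissible and the sphere $S(a,|ay|)$ is null. All of them satisfy $D_y=\sup(a,y)$, and so lie in $X_1$. Almost all of them lie in $X_c$.
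\end{lemma}

\begin{proof}
The ball $D^-(y,|ay|)$ is contained in the null sphere, while $D(y,|ay|)=\sup(a,y)$ has positive measure. Thus $\rho(y)=|ay|$. If $y\notin X_c$, this number belongs to a fixed countable set. Such $y$ are therefore covered by countably many null spheres.
\end{proof}

\section{The wavelet transform in $L^2(\mu,X)$}

For an admissible vertex $I$ let $V_I$ be the space of functions in $L^2=L^2(\mu,X)$ which vanish outside $I$, have zero integral, and are almost everywhere constant on each maximal subball of $I$. As in \cite{Koz}, the vectors of an orthonormal basis of $V_I$ are called {\it wavelets}. For $x\in I$ put
\begin{equation}\label{Delta}
\Delta_If(x)=f_D-f_I,\qquad D=D^-(x,|I|),
\end{equation}
where $f_D$ is to be read as $f(x)$ if $D$ is null. The orthogonal projection $P_If$ onto $V_I$ equals $\Delta_If$ on $I$ and zero elsewhere.

Only countably many $V_I$ are nonzero. Indeed, $I$ contains some $a_n$, and $V_I=0$ if the sphere $S(a_n,|I|)$ is null.

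With each maximal admissible ball $Y$ we associate the line $V_Y={\mathbb C}\,\Omega_Y$. These balls are disjoint. If all bounded balls have finite measure, then the only one is $Y=X$ when $\mu(X)<\infty$, and there is none when $\mu(X)=\infty$.

Let the index $\alpha$ run over the vertices $I$ with $V_I\ne0$ and over the maximal admissible balls $Y$. A ball of both kinds is counted twice. Let $P_\alpha$ be the projection onto $V_\alpha$. The spaces $V_\alpha$ are mutually orthogonal, because a vertex strictly contained in $I$ lies in a maximal subball of $I$, and an admissible vertex meeting $Y$ lies in $Y$.

Define the continuous component of the transform by
\begin{equation}\label{R}
Rf(x)=f(x)-f_{D_x}=\Delta_{D_x}f(x),\qquad x\in X_c ,
\end{equation}
and put $Rf=0$ outside $X_c$. This function is measurable: for $x\in X_1$ the relation $y\in D_x$ means that $\max(|a_nx|,|a_ny|)\le\rho(x)$ for some $n$, which is a jointly measurable condition.

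Finally, define the residual subspace
\[
N=\{f\in L^2:\ f=0 \hbox{ a.e. on } X_1,\ \ f_D=0 \hbox{ for all admissible } D\},
\]
and let $P_N$ be the projection onto it.

\begin{lemma}\label{resid}
A ${\cal B}$--measurable function from $N$ vanishes almost everywhere on each admissible ball. The set $N\cap L^1\cap L^\infty$ is dense in $N$.
\end{lemma}

\begin{proof}
For an admissible $D$ let ${\mathbb E}_D$ be the conditional expectation on $D$ with respect to ${\cal B}$. The subballs of $D$, together with the empty set, are closed under intersection and generate the trace of ${\cal B}$ on $D$. Hence ${\mathbb E}_Df=0$ for $f\in N$, which gives the first statement.

By Lemma \ref{meas} the union of all admissible balls is the union of countably many of them. Every function in $L^2$ which vanishes on this union belongs to $N$. Also $\Omega_DN\subset N$ for admissible $D$. So it is enough to approximate $f\in N$ supported in one such $D$. Take bounded $f_n\to f$ which vanish outside $D\setminus X_1$. Since $X_1\in{\cal B}$, the bounded functions $f_n-{\mathbb E}_Df_n$ belong to $N$. They converge to $f$.
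\end{proof}

Let $\widehat X$ be the disjoint union of one copy of each ball $\alpha$ and one copy of $X$, each with the measure $\mu$. Let $\widehat H\subset L^2(\widehat X)$ consist of the functions which belong to $V_\alpha$ on the copy of $\alpha$ and to $L^2(X_c)\oplus N$ on the copy of $X$. The {\it wavelet transform} $Wf$ is the function equal to $P_\alpha f$ on the copy of $\alpha$ and to $Rf+P_Nf$ on the copy of $X$.

\begin{theorem}\label{planch}
For every ultrametric measure space, $W$ is a unitary map of $L^2(\mu,X)$ onto $\widehat H$. In particular,
\[
\|f\|^2=\sum_\alpha\|P_\alpha f\|^2+\int_{X_c}|f(x)-f_{D_x}|^2d\mu(x)+\|P_Nf\|^2 .
\]
\end{theorem}

\begin{proof}
1) We show that $R$ is the adjoint of an isometry. Let ${\cal G}$ be the dense subspace of $L^2(X_c)$ formed by the bounded functions $g$ which vanish outside a set of finite measure on which $\mu(D_y)$ is bounded away from zero. Put
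\begin{equation}\label{U}
Ug(x)=g(x)-\int_{X_c}g(y)\frac{\Omega_{D_y}(x)}{\mu(D_y)}\,d\mu(y).
\end{equation}
Then $Ug\in L^1\cap L^\infty$. By Fubini's theorem $\langle f,Ug\rangle=\int Rf\,\overline g\,d\mu$ for $f\in L^2$, and
\[
\|Ug\|^2-\|g\|^2=\iint g(y)\overline{g(z)}
\left[\frac{\mu(D_y\cap D_z)}{\mu(D_y)\mu(D_z)}
-\frac{\Omega_{D_z}(y)}{\mu(D_z)}-\frac{\Omega_{D_y}(z)}{\mu(D_y)}\right]d\mu(y)d\mu(z).
\]
Almost all pairs in $X_c\times X_c$ have $\rho(y)\ne\rho(z)$. Let, say, $\rho(y)<\rho(z)$. Then $z\notin D_y$, because $D(z,\rho(y))$ is null. If $y\in D_z$, then $D_y\subset D_z$ and the first two terms in the bracket cancel. If $y\notin D_z$, the balls are disjoint and all three terms vanish. Thus $U$ extends to an isometry of $L^2(X_c)$ into $L^2$, and $R=U^*$.

2) We check that $R$ vanishes on all $V_\alpha$ and on $N$. Let $f\in V_I$, and choose $f$ constant on each of the countably many maximal subballs of positive measure. Almost every $x\in X_c$ has $\rho(x)\ne|I|$, so that $D_x\ne I$. If $D_x$ is disjoint from $I$ or strictly contains $I$, then $x\notin I$ and $f(x)=f_{D_x}=0$. If $D_x$ is strictly contained in $I$, then $f$ is constant on $D_x$. Hence $Rf=0$. The function $\Omega_Y$ is constant on each admissible ball, so $R\Omega_Y=0$. For $N$ the claim follows from the definition.

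Moreover, $N$ is orthogonal to all $V_\alpha$. For $V_I$ this follows from (\ref{Delta}), since a point $x$ of a null maximal subball of $I$ has $D_x=I$ and lies in $X_1$. Therefore the spaces $V_\alpha$, $UL^2(X_c)$ and $N$ are mutually orthogonal.

3) It remains to prove that if $Rf=0$ and all $P_\alpha f=0$, then $f\in N$. Fix a point $a$ of an admissible ball. Let $J$ be the interval of those $r$ for which $D(a,r)$ is admissible. On $J$ put $m(r)=\mu(D(a,r))$ and $u(r)=f_{D(a,r)}$. These functions are right continuous and have bounded variation on compact subintervals. We claim that for $r<s$ in $J$
\begin{equation}\label{volt}
m(s)u(s)-m(r)u(r)=\int_{r<|ay|\le s}f(y)\,d\mu(y)=\int_{(r,s]}u\,dm .
\end{equation}
Only the second equality needs proof. If a sphere $S=S(a,t)$, $r<t\le s$, has positive measure, then $I=D(a,t)$ is a vertex and $\Omega_S-\mu(S)\Omega_I/\mu(I)$ belongs to $V_I$. Hence $\int_Sf\,d\mu=\mu(S)u(t)$. There are countably many such spheres. On the union of the other spheres, Lemma \ref{spheres} and $Rf=0$ give $f(y)=u(|ay|)$ almost everywhere. This proves (\ref{volt}).

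Compare (\ref{volt}) with the product rule $d(mu)=u(t)\,dm+m(t-)\,du$. Since $m(t-)\ge m(r)>0$ on $(r,s]$, we find that $u$ equals a constant $c$ on $J$. Let $Y$ be the union of the balls $D(a,r)$, $r\in J$. If $\mu(Y)=\infty$, then $c=0$, because $|c|\le\|f\|\,m(r)^{-1/2}$. Otherwise $Y$ is a maximal admissible ball and $c=f_Y=0$. As $a$ is arbitrary, and $D^-(a,r)$ is an increasing union of balls $D(a,r_n)$, the means of $f$ over all admissible balls vanish.

Now $f=Rf=0$ on $X_c$. The set $X_1\setminus X_c$ is covered by countably many sets $\{x:D_x=I\}$ with admissible $I$. If $I$ is a single point, then $f=f_I=0$ there. If $I$ is a vertex, this set equals $I\cap\{\rho=|I|\}$ and meets only null maximal subballs of $I$. For each of its measurable subsets $E$ we have $\Omega_E-\mu(E)\Omega_I/\mu(I)\in V_I$, whence $\int_Ef\,d\mu=0$. Thus $f=0$ almost everywhere on $X_1$, and $f\in N$.
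\end{proof}

We say that {\it the wavelets are complete} if $L^2=\bigoplus_\alpha V_\alpha$. By Theorem \ref{planch} this happens if and only if $\mu(X_c)=0$ and $N=0$.

\begin{theorem}\label{basis}
1) The wavelets are complete for every locally finite Borel measure on a separable ultrametric space.

2) The following statements are equivalent.

(a) The wavelets are complete for every ultrametric space and every Borel measure which is finite on bounded balls.

(b) No probability measure defined on all subsets of ${\mathbb R}$ vanishes on all points.
\end{theorem}

Statement (b) follows from the continuum hypothesis \cite{BaKu}. The connection between statements of this kind and Borel measures on nonseparable spaces goes back to \cite{MS}; for ultrametric spaces see also \cite{FLS}.

\bigskip

\begin{proof}
1) The set $\{\rho>0\}$ is a union of open null balls, so it is null by separability. It contains $X_c$. Each point with $\rho=0$ lies in an admissible ball, and ${\cal B}$ is the Borel $\sigma$--algebra. Hence $N=0$ by Lemma \ref{resid}.

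2) Assume (b). Then any union of disjoint open null sets $G_t$, $t\in{\mathbb R}$, is null. Indeed, otherwise we take a finite measure $\nu$ equivalent to $\mu$, and $A\mapsto\nu(\bigcup_{t\in A}G_t)$ contradicts (b) after normalization.

If $\rho(x)>0$, then $\rho(y)=\rho(x)$ and $D_y=D_x$ for all $y\in D^-(x,\rho(x))$. So the level sets of $\rho$ in $X_c$ are open, and $\mu(X_c)=0$. Next consider the null balls $D_x$ with $\rho(x)>0$. They are open, and they are disjoint because $D_y=D_x$ for all $y$ in such a ball. Each is the intersection of the balls $D(x,q)$ with rational $q>\rho(x)$, which come from a fixed countable family. Hence there are at most continuum many of them, and their union is null.

It follows that every $f\in N$ vanishes almost everywhere outside the set $\{\rho=0\}$. This set belongs to ${\cal B}$ and is separable, since it lies in the closure of $\{a_n\}$. So $f$ has a ${\cal B}$--measurable representative, and $f=0$ by Lemma \ref{resid}.

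If (b) fails, transfer the measure by a bijection to $X=[1,2]$ and put $|xy|=\max(x,y)$ for $x\ne y$. This space is discrete, so we have a Borel measure. The vertices are the intervals $[1,t]$, with maximal subballs $[1,t)$ and $\{t\}$. Thus all $V_I=0$. But $L^2$ contains nonconstant functions, since the distribution function of the measure is continuous.
\end{proof}

\section{Pseudodifferential operators}

In this section we prove that $W$ turns the operators (\ref{op}) into multiplication operators.

\begin{definition}\label{kernel}
A kernel is a complex function $T^{(I)}$ on the vertices such that $T(x,y)=T^{(\sup(x,y))}$, with $T(x,x)=0$, is measurable in $y$ for each $x$. The operator (\ref{op}) is defined on the set ${\cal D}$ of those $f\in L^2$ for which
\[
\|f\|_T=\iint|T(x,y)|\,|f(x)-f(y)|\,d\mu(y)d\mu(x)<\infty
\quad\hbox{and}\quad Tf\in L^2 .
\]
\end{definition}

For $f\in{\cal D}$ the integral (\ref{op}) converges absolutely for almost all $x$. The {\it symbol} of $T$ is the function $\lambda$ on $\widehat X$ whose values on the copies of $I$, $Y$ and $X$ are, respectively,
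\begin{equation}\label{symbol}
\begin{gathered}
\lambda_I=T^{(I)}\mu(I)+\int_{X\setminus I}T(a,y)\,d\mu(y),\qquad
\lambda_Y=\int_{X\setminus Y}T(a,y)\,d\mu(y),\\
\lambda(x)=\int T(x,y)\,d\mu(y).
\end{gathered}
\end{equation}
Here $a$ is any point of the ball in question. The first formula makes sense for all admissible vertices, and $\lambda(x)=\lambda_{D_x}$ for $x\in X_c$.

Let $\Lambda$ be the symbol of $|T|$; it takes values in $[0,\infty]$. For a general complex kernel $\lambda$ is defined where $\Lambda<\infty$, and $|\lambda|\le\Lambda$. Consider the condition
\begin{equation}\label{C}
\hbox{every function from $\widehat H$ vanishes a.e. on the set } \{\Lambda=\infty\}.
\end{equation}
When $N=0$, it says that all $\Lambda_\alpha$ are finite and that $\Lambda(x)<\infty$ almost everywhere on $X_c$. For a ball $D\ni a$ we also write
\[
\kappa(D)=\int_{X\setminus D}|T(a,y)|\,d\mu(y).
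\]

We treat first the bounded kernels on balls of bounded measure, and then the kernels on balls of infinite measure.

\begin{lemma}\label{bounded}
Let $|T^{(I)}|\le k$ for all $I$, and $T^{(I)}=0$ when $\mu(I)>k$. Then (\ref{op}) defines a bounded operator on $L^2$, and $WT=\lambda W$. Multiplication by $\lambda(x)$ commutes with $P_N$.
\end{lemma}

\begin{proof}
The function $T(x,\cdot)$ vanishes outside a set of measure at most $k$. Hence $\Lambda(x)\le k^2$, and $T$ is bounded by the Schur test. Its adjoint has the kernel $\overline T$.

Let $f\in L^2$, and let $D\ni a$ be admissible. The integral of $T(x,y)(f(x)-f(y))$ over $D\times D$ vanishes by antisymmetry, and $T(x,y)=T(a,y)$ for $x\in D$, $y\notin D$. Therefore
\begin{equation}\label{mean}
(Tf)_D=\int_{X\setminus D}T(a,y)(f_D-f(y))\,d\mu(y).
\end{equation}
If $D$ is a null ball and we read $f_D$, $(Tf)_D$ as $f(a)$, $Tf(a)$, then (\ref{mean}) is just (\ref{op}).

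Let $I$ be an admissible vertex, $a\in I$ and $D=D^-(a,|I|)$. In both cases the part of the integral (\ref{mean}) over $I\setminus D$ equals $T^{(I)}\mu(I)(f_D-f_I)$. Subtracting formula (\ref{mean}) written for the ball $I$, we get
\[
\Delta_ITf(a)=\lambda_I\,\Delta_If(a).
\]
By (\ref{Delta}) and (\ref{R}) this gives $P_IT=\lambda_IP_I$ and $RT=\lambda R$. For a maximal admissible ball $Y$ we have $T(a,y)=0$ when $a\in Y$, $y\notin Y$. So $\lambda_Y=0$, and $P_YT=0$ by (\ref{mean}).

By Theorem \ref{planch}, $N$ is the common kernel of $R$ and all $P_\alpha$. Hence it is invariant under $T$, and likewise under $T^*$. Let $f\in N$ and $x\in X$. Only those $y$ for which $\sup(x,y)$ is an admissible vertex contribute to $\int T(x,y)f(y)\,d\mu(y)$. Among the corresponding spheres with center $x$, countably many have positive measure. On each of these $T(x,\cdot)$ is constant and $f$ has zero integral, since the sphere is a difference of two balls of finite measure. The other spheres lie in $X_1$ by Lemma \ref{spheres}, and $f=0$ almost everywhere on $X_1$. So the integral vanishes and $Tf(x)=\lambda(x)f(x)$.

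Thus $P_NT=\lambda P_N$. Also $N$ is invariant under multiplication by $\lambda$ and by $\overline\lambda$, which proves the last statement.
\end{proof}

\begin{lemma}\label{infinite}
Let $T\ge0$ vanish on all vertices of finite measure. Then for every $f\in L^2$
\begin{equation}\label{energy}
\frac12\iint T(x,y)|f(x)-f(y)|^2d\mu(y)d\mu(x)=\int_{\widehat X}\lambda\,|Wf|^2d\mu ,
\end{equation}
where both sides may be infinite and $\infty\cdot0=0$. If (\ref{C}) holds, then $\lambda=0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $h$ be a bounded measurable function which is constant on each admissible ball. From the definitions, multiplication by $h$ commutes with $P_\alpha$, $R$ and $P_N$. Thus $W(hf)=hWf$. Under our assumption $\lambda(x)$ is constant on each admissible ball and equals $\lambda_\alpha$ on $\alpha$. Taking $h=\min(\lambda,k)^{1/2}$ and letting $k\to\infty$, we see that the right side of (\ref{energy}) equals $\int_X\lambda|f|^2d\mu$.

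The left side is at most $2\int_X\lambda|f|^2d\mu$, so we may assume it is finite. Then the inner integral is finite for almost all $x$. Let $x,y$ be two such points with $T(x,y)>0$. The spheres $S(x,|xy|)$ and $S(y,|xy|)$ cover $\sup(x,y)$, so one of them has infinite measure. Since $f\in L^2$, this forces $f$ to vanish at the center of that sphere. Hence $|f(x)-f(y)|^2=|f(x)|^2+|f(y)|^2$, and (\ref{energy}) follows.

Assume (\ref{C}), and let $h$ be the characteristic function of $\{x:\lambda(x)=\infty\}$. Then $W(hf)=hWf=0$ for all $f$, so $\lambda(x)<\infty$ almost everywhere. If $\lambda(x)$ and $\lambda(y)$ are finite, the same two spheres show that $T(x,y)=0$. Hence $\lambda=0$ almost everywhere.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be any ultrametric measure space and $T$ any kernel.

1) If $T\ge0$, then (\ref{energy}) holds for every $f\in L^2$.

2) The domain ${\cal D}$ is dense in $L^2$ if and only if (\ref{C}) holds.

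3) In this case the operator (\ref{op}) is closable, and its closure is the normal operator
\[
W^{-1}\lambda W\qquad\hbox{with the domain}\qquad\{f\in L^2:\lambda Wf\in L^2(\widehat X)\}.
\]
Each $V_\alpha$ consists of eigenvectors with the eigenvalue $\lambda_\alpha$. The closure is selfadjoint if the kernel is real. If $T\ge0$, it is the nonnegative operator associated with the form (\ref{energy}) on its maximal domain.
\end{theorem}

\begin{proof}
Let $T_k$ be the kernel equal to $T$ on the vertices with $\mu(I)\le k$, $|T^{(I)}|\le k$, and to zero on the others. Let $\lambda_k$, $\Lambda_k$ be the symbols of $T_k$, $|T_k|$. Let $T_\infty$ be the part of $T$ on the vertices of infinite measure.

1) For $T_k$ the left side of (\ref{energy}) is $\langle T_kf,f\rangle$, so the identity follows from Lemma \ref{bounded}. By monotone convergence it holds for $T-T_\infty$. For $T_\infty$ it is Lemma \ref{infinite}.

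2) We prove necessity; sufficiency will be obtained together with 3). Let $f\in{\cal D}$ and $f_n=f\min(1,n/|f|)$. Then
\[
|f_n(x)-f_n(y)|^2\le2n|f(x)-f(y)| .
\]
By 1) applied to $|T|$, we have $\int\Lambda|Wf_n|^2d\mu\le n\|f\|_T<\infty$. Hence $Wf_n$ vanishes on $\{\Lambda=\infty\}$, and so does its limit $Wf$. If ${\cal D}$ is dense, (\ref{C}) follows.

3) Assume (\ref{C}). By Lemma \ref{infinite} applied to $|T_\infty|$, the kernel $T_\infty$ vanishes almost everywhere. Therefore $\Lambda_k\uparrow\Lambda$, and $\lambda_k\to\lambda$ where $\Lambda$ is finite, almost everywhere on $\widehat X$. By dominated convergence,
\begin{equation}\label{L1conv}
\|Tf-T_kf\|_{L^1}\to0\qquad\hbox{for } f\in L^2,\ \|f\|_T<\infty .
\end{equation}

The bounded functions on $X$ whose multiplication operators commute with $P_N$ form an algebra, closed under conjugation and bounded pointwise limits. It contains $\lambda_k$ and $\Lambda_k$, and hence all bounded Borel functions of $\Lambda$ and of $\lambda\,\Omega_{\{\Lambda<\infty\}}$. Consequently multiplication by $\lambda$ is a normal operator in $\widehat H$, with adjoint $\overline\lambda$, and the spaces $\widehat H_n=\Omega_{\{\Lambda\le n\}}\widehat H$ are contained in $\widehat H$. Put $L=W^{-1}\lambda W$.

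Let ${\cal S}$ be the linear span of the following bounded functions:

(i) the bounded functions from the spaces $V_\alpha$;

(ii) the functions $Ug$, where $g\in{\cal G}$ and $\Lambda$ is bounded on $\{g\ne0\}$;

(iii) the functions $h\in N\cap L^1\cap L^\infty$ such that $\Lambda$ is bounded on $\{h\ne0\}$.

\noindent By (\ref{Delta}) and Lemma \ref{resid}, $W{\cal S}\cap\widehat H_n$ is dense in $\widehat H_n$ for each $n$. Since $|\lambda|\le\Lambda$, condition (\ref{C}) implies that ${\cal S}$ is a core for both $L$ and $L^*$.

Let us check that $\|\cdot\|_T$ is finite on ${\cal S}$. For any $h$ and any admissible $D$,
\[
\|h\|_T\le2\int_X\Lambda|h|\,d\mu,\qquad \|\Omega_D\|_T=2\mu(D)\kappa(D).
\]
This covers (iii) and the functions $\Omega_Y$. Since $\kappa(D_y)\le\Lambda(y)$, formula (\ref{U}) gives $\|Ug\|_T\le4\int\Lambda|g|\,d\mu$. For $f\in V_I$ only the pairs with $|xy|\ge|I|$ contribute, whence $\|f\|_T\le2\Lambda_I\|f\|_{L^1}$.

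For $f\in{\cal S}$ we have $T_kf=W^{-1}\lambda_kWf\to Lf$ in $L^2$, because $|\lambda_k|\le\Lambda$. Comparing with (\ref{L1conv}), we get $Tf=Lf$. So ${\cal S}\subset{\cal D}$, and ${\cal D}$ is dense.

Finally, let $f\in{\cal D}$ and $g\in{\cal S}$. Since $g$ is bounded, (\ref{L1conv}) gives
\[
\langle Tf,g\rangle=\lim_k\langle T_kf,g\rangle
=\lim_k\langle Wf,\overline{\lambda_k}\,Wg\rangle=\langle f,L^*g\rangle .
\]
As ${\cal S}$ is a core for $L^*$, the function $f$ lies in the domain of $L$ and $Lf=Tf$. Thus $L|_{\cal S}\subset T\subset L$, and the closure of $T$ is $L$. The other assertions follow from (\ref{symbol}) and 1).
\end{proof}

From now on $T$ also denotes the closure. Theorems \ref{basis} and \ref{main} show that on any separable space with a locally finite Borel measure, every densely defined operator (\ref{op}) is diagonal in the basis formed by the wavelets and the normalized $\Omega_Y$. For the spaces of \cite{KK} and \cite{Koz}, formula (\ref{symbol}) gives the eigenvalues found there.

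\bigskip

\noindent{\bf Example}\qquad Take $X=(0,\infty)$ with the Lebesgue measure and $|xy|=\max(x,y)$ for $x\ne y$. Then $D_x=(0,x]$ and $X_c=X$. There are no wavelets, and $W=R$. The kernel $|xy|^{-1-\beta}$, $\beta>0$, which has the same form as that of the Vladimirov operator, has the symbol
\[
\lambda(x)=x^{-\beta}+\int_x^\infty y^{-1-\beta}dy=(1+\beta^{-1})\,x^{-\beta}.
\]
The spectrum of $T$ is $[0,\infty)$, and it is purely absolutely continuous.

\section{Relation to general normal operators}

The example can be modified to produce any spectral type and any multiplicity.

\begin{theorem}\label{inverse}
A normal operator $A$, possibly unbounded, in a nonzero separable Hilbert space is unitarily equivalent to the closure of a densely defined operator (\ref{op}) if and only if its spectrum contains $0$. The kernel can be chosen real if $A$ is selfadjoint, and nonnegative if $A\ge0$.
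\end{theorem}

\begin{proof}
Let $T$ satisfy (\ref{C}), so that $T_\infty=0$ almost everywhere. If there are no admissible balls, then $T=0$. Otherwise $N\ne L^2$, so either there is an index $\alpha$ or $\mu(X_c)>0$. In both cases (\ref{C}) provides an admissible ball $D$ with $\kappa(D)<\infty$. Let admissible balls $D_n\supset D$ increase to the union of all admissible balls containing $D$. Then $\kappa(D_n)$ tends to the value on $D$ of the symbol of $|T_\infty|$, which is zero. By (\ref{energy}) for $|T|$,
\[
\int|\lambda|\,|W\Omega_{D_n}|^2d\mu\le\int\Lambda|W\Omega_{D_n}|^2d\mu=\kappa(D_n)\|\Omega_{D_n}\|^2 .
\]
Hence $0$ belongs to the spectrum of $T$.

Conversely, let $0$ belong to the spectrum of $A$. For $j\in{\mathbb Z}$ let $A_j$ be the spectral part of $A$ corresponding to $2^{-j-1}<|z|\le2^{-j}$. Choose disjoint intervals $J_j\subset(1,2)$, placed from left to right as $j$ increases. By the spectral theorem, a nontrivial part $A_j$ is equivalent to multiplication by a Borel function $\ell$, $2^{-j-1}<|\ell|\le2^{-j}$, in $L^2$ of a finite measure on the ordinary Borel sets of $J_j$. The total mass of this measure can be prescribed freely. If $\ker A\ne0$, represent in the same way the orthogonal complement of one vector in $\ker A$ on $J_\infty=(2,3)$, with $\ell=0$.

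Let $X$ consist of the point $1$, with mass $1$, and of the intervals which carry nontrivial parts. We choose the masses so that
\begin{equation}\label{mass}
\mu(J_j)\le\tfrac14\,\mu(\{x\in X: x \hbox{ lies to the left of } J_j\}),\qquad j\in{\mathbb Z}.
\end{equation}
If $\ker A\ne0$, we let the total mass of all intervals be at most $1/4$. If $\ker A=0$, we do this for the intervals with $j\le0$, and require equality in (\ref{mass}) for the nontrivial parts with $j>0$. In this case there are infinitely many such parts, so $\mu(X)=\infty$.

Put $|xy|=\max(x,y)$ for $x\ne y$. The vertices are $I_x=X\cap[1,x]$, $x\in X\setminus\{1\}$. They have finite measure $m(x)\ge1$ and maximal subballs $\{x\}$ and $X\cap[1,x)$. If $x$ is an atom, then $\dim V_{I_x}=1$. If not, then $V_{I_x}=0$, $D_x=I_x$ and $x\in X_c$. Also $X_1=X$, so $N=0$. Thus $\widehat H$ is identified with $L^2(X\setminus\{1\})$, to which the line of constants, with symbol $0$, is added exactly when $\ker A\ne0$. It suffices to find a kernel with $\lambda_{I_x}=\ell(x)$.

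For $x\in J_j$, $j\in{\mathbb Z}$, condition (\ref{mass}) gives
\begin{equation}\label{tail}
\int_{y>x}\frac{|\ell(y)|}{m(y-)}\,d\mu(y)\le\frac14\sum_{i\ge j}2^{-i}=2^{-j-1}\le|\ell(x)| .
\end{equation}
Define
\[
w(x)=\int_{y>x}\frac{\ell(y)\,d\mu(y)}{m(y)m(y-)},\qquad T^{(I_x)}=t(x)=\frac{\ell(x)}{m(x)}-w(x).
\]
By (\ref{tail}) and Fubini's theorem the following integrals converge absolutely, and
\[
\int_{y>x}w\,d\mu=\int_{z>x}\frac{\ell(z)\,(m(z-)-m(x))}{m(z)m(z-)}\,d\mu(z)
=\int_{z>x}\frac{\ell}{m}\,d\mu-m(x)w(x).
\]
Hence (\ref{C}) holds and $\int_{y>x}t\,d\mu=m(x)w(x)$. Therefore
\[
\lambda_{I_x}=t(x)m(x)+m(x)w(x)=\ell(x).
\]
If $\ell$ is real, so is $t$. If $\ell\ge0$, then $m(x)w(x)\le\ell(x)$ by (\ref{tail}), so $t\ge0$; on $J_\infty$ we have $t=0$.
\end{proof}

\section{Functions of the operators in $L^p(\mu,X)$}

In this section all kernels satisfy (\ref{C}). For a bounded Borel function $\varphi$ we have $\varphi(T)=W^{-1}\varphi(\lambda)W$. We denote by $\|\varphi(T)\|_{p\to p}$ the norm of this operator on $L^2\cap L^p$ with respect to the $L^p$ norm. Estimates of it reduce to finite spaces.

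\begin{lemma}\label{transfer}
Let $\varphi$ be bounded and continuous, and $1\le p<\infty$. If $\|\varphi(T)\|_{p\to p}\le C$ for all kernels on all ultrametric measure spaces with finitely many points, then this bound holds on all ultrametric measure spaces. The same is true within the class of nonnegative kernels.
\end{lemma}

\begin{proof}
It suffices to prove $|\langle\varphi(T)f,g\rangle|\le C\|f\|_p\|g\|_{p'}$ for bounded $f$, $g$ vanishing outside a set of finite measure. Since $\lambda_k\to\lambda$, we have $\varphi(T_k)\to\varphi(T)$ strongly. So we may assume $T=T_k$.

Let sets $E$ of finite measure increase to $X$. Consider the operators with the same kernel and the measure $\mu|_E$, extended by zero to $L^2$. They are normal and uniformly bounded, and they converge strongly to $T$ together with their adjoints. By polynomial approximation, continuous functions of them converge too. So we may assume that $\mu$ is finite and, after rescaling the measure and the kernel, that $\mu(X)=1$.

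Choose $x_1,\dots,x_n$ independently with distribution $\mu$. Let $\mu_n$ be the empirical measure, and let $T_{(n)}$ be the operator (\ref{op}) in $L^2(\mu_n)$ with the kernel $\widetilde T$ of Lemma \ref{meas}. The norms of $T$ and of all $T_{(n)}$ are at most $2\sup|T|$. Take a polynomial $q(z,\overline z)$ within $\varepsilon$ of $\varphi$ on the disk of this radius (on its nonnegative real part if $T\ge0$). If $\widetilde T(x_i,x_j)=T(x_i,x_j)$ for all $i\ne j$, the hypothesis gives
\[
|\langle q(T_{(n)},T_{(n)}^*)f,g\rangle_{\mu_n}|
\le C\|f\|_{L^p(\mu_n)}\|g\|_{L^{p'}(\mu_n)}+\varepsilon\sup|f|\sup|g| .
\]
This inequality is a measurable condition on the sample. By Lemma \ref{meas} and Fubini's theorem it holds almost surely.

The scalar product on the left is a fixed finite sum of integrals $\int F\,d\mu_n^{\otimes s}$ with bounded measurable $F$. The corresponding sum of the integrals $\int F\,d\mu^{\otimes s}$ is $\langle q(T,T^*)f,g\rangle$. The expectation of $\int F\,d\mu_n^{\otimes s}$ tends to $\int F\,d\mu^{\otimes s}$, since terms with repeated indices contribute $O(1/n)$. By H\"older's inequality the expectation of the product of norms on the right is at most $\|f\|_p\|g\|_{p'}$. Let $n\to\infty$ and then $\varepsilon\to0$.
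\end{proof}

Put $p^*=\max(p,p/(p-1))$ for $1<p<\infty$. We use two results of Burkholder \cite{Bu84}, \cite{Bu88}. First, if complex martingales $(f_j)$, $(g_j)$ with respect to one filtration satisfy $|g_1|\le|f_1|$ and $|g_{j+1}-g_j|\le|f_{j+1}-f_j|$ pointwise, then $\|g_j\|_p\le(p^*-1)\|f_j\|_p$. Second, the unconditional constant of the Haar basis in $L^p[0,1]$ equals $p^*-1$.

\begin{theorem}\label{Lp}
For $1<p<\infty$, every complex kernel and every bounded Borel function $\varphi$,
\[
\|\varphi(T)\|_{p\to p}\le(p^*-1)\sup|\varphi| .
\]
The constant is optimal, even for positive kernels on the $2$--adic integers.
\end{theorem}

\begin{proof}
Let $\sup|\varphi|=1$, and first let $X$ be finite, with distances $r_1>\dots>r_s=0$. The functions $f_j(x)=f_{D(x,r_j)}$ form a martingale from $f_X$ to $f$. The difference $f_{j+1}-f_j$ is the sum of $P_If$ over the vertices with $|I|=r_j$, which are disjoint. Replacing $f$ by $\varphi(T)f$ multiplies $P_If$ by $\varphi(\lambda_I)$ and $f_X$ by $\varphi(0)$. So Burkholder's inequality applies. Lemma \ref{transfer} gives the bound for continuous $\varphi$ on any space. For Borel $\varphi$ and given $f$, approximate $\varphi$ by continuous functions of modulus at most $1$ in $L^2$ of the spectral measure of $f$, and use Fatou's lemma.

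On the $2$--adic integers with the Haar measure, the spaces $V_I$ are spanned by the Haar functions. Choose $T^{(I)}>0$ successively, from larger balls to smaller ones, so that all $\lambda_I$ are distinct. Then every change of signs in the Haar expansion has the form $\varphi(T)$.
\end{proof}

For $p=1$ boundedness of $\varphi$ is not enough. For a function $\varphi$ on $[0,\infty)$ put
\[
\varphi^\sharp(u)=\sup_{v>u}\frac{|\varphi(v)-\varphi(u)|}{v-u},\qquad
[\varphi]=\int_0^\infty\varphi^\sharp(u)\,du .
\]
This is a one--sided analogue of the Sobolev seminorm of \cite{Ha}.

\begin{theorem}\label{L1}
Let $\varphi$ be bounded and continuous on $[0,\infty)$. Then
\[
\max(|\varphi(0)|,[\varphi])\le\sup\|\varphi(T)\|_{1\to1}\le|\varphi(0)|+4[\varphi],
\]
where the supremum is over all ultrametric measure spaces and all nonnegative kernels.
\end{theorem}

\begin{proof}
By Lemma \ref{transfer} we may take $X$ finite, with all points of positive measure. Then $\|\varphi(T)\|_{1\to1}$ is the maximum of $\|\varphi(T)\delta_x\|_1$ over $x$, where $\delta_x=\Omega_{\{x\}}/\mu(\{x\})$. Assume first that $\varphi(0)=0$.

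Let $X=I_0\supset I_1\supset\dots\supset I_n=\{x\}$ be the distinct balls containing $x$. Put $v_j=\mu(I_j)$, $\kappa_j=\kappa(I_j)$, and for $j<n$ put $\ell_j=\lambda_{I_j}$, $\theta_j=1-v_{j+1}/v_j$. Expanding $\delta_x$ over the spaces $V_{I_j}$, we get
\[
\varphi(T)\delta_x=\sum_{j<n}\varphi(\ell_j)\left(\frac{\Omega_{I_{j+1}}}{v_{j+1}}-\frac{\Omega_{I_j}}{v_j}\right).
\]
Let $\eta_j$ be the integral of this function over $I_j$. The function is constant on each $I_j\setminus I_{j+1}$, so
\begin{equation}\label{norm}
\|\varphi(T)\delta_x\|_1=\sum_{j<n}|\eta_{j+1}-\eta_j|+|\eta_n| .
\end{equation}
From the expansion and from $\ell_j=T^{(I_j)}v_j+\kappa_j$ we obtain $\eta_0=\kappa_0=0$ and
\begin{equation}\label{rec}
\eta_{j+1}=(1-\theta_j)\eta_j+\theta_j\varphi(\ell_j),\qquad
\kappa_{j+1}=(1-\theta_j)\kappa_j+\theta_j\ell_j,\qquad \ell_j\ge\kappa_j .
\end{equation}
Conversely, any $\theta_j\in(0,1)$ and $\ell_j$ satisfying (\ref{rec}) come from a nonnegative kernel on a space of $n+1$ points.

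1) {\it The upper bound.} Put $s_j=\log(v_0/v_j)$ and $\ell(s)=\ell_j$ on $[s_j,s_{j+1})$. Solve on $[0,s_n]$ the equations
\[
\eta'=\varphi(\ell)-\eta,\qquad \xi'=\ell-\xi,\qquad \eta(0)=\xi(0)=0 .
\]
By (\ref{rec}), $\eta(s_j)=\eta_j$, $\xi(s_j)=\kappa_j$ and $\xi'\ge0$. The function $b=\varphi(\ell)-\varphi(\xi)$ satisfies $|b|\le\varphi^\sharp(\xi)\xi'$, so $\int|b|\,ds\le[\varphi]$.

The total variation of $\varphi$ is also at most $[\varphi]$. Indeed, the means $h^{-1}\int_u^{u+h}\varphi$ converge pointwise to $\varphi$ as $h\downarrow0$, and their derivatives are bounded in modulus by $\varphi^\sharp$.

Now $\eta$ is the convolution on the half--line of $e^{-s}$ with $b+\varphi(\xi)$. The convolution with $b$ has variation at most $2\int|b|\,ds$. The convolution with $\varphi(\xi)$ has variation at most that of $\varphi$, because $\xi$ is monotone and $\varphi(\xi(0))=0$. So the sum in (\ref{norm}) is at most $3[\varphi]$. Also $|\eta_n|\le\sup|\varphi|\le[\varphi]$. This gives the bound $4[\varphi]$.

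2) {\it The lower bound.} Fix $0<\delta<\varepsilon<1$ and consider the continuous function
\[
\psi(u)=\max_{\varepsilon\le h\le1/\varepsilon}h^{-1}|\varphi(u+h)-\varphi(u)| .
\]
We choose the parameters in (\ref{rec}) two steps at a time. Suppose $\kappa_j=u$. Take $\ell_j=u$ and $\theta_j$ so close to $1$ that $|\eta_{j+1}-\varphi(u)|\le\delta^2$; then $\kappa_{j+1}=u$. Next take $\ell_{j+1}=u+h$ and $\theta_{j+1}=\delta/h$, where $h$ realizes $\psi(u)$. Then
\[
\kappa_{j+2}=u+\delta,\qquad |\eta_{j+2}-\eta_{j+1}|\ge\delta\psi(u)-\delta^2 .
\]
Do this for all $u=0,\delta,2\delta,\dots$ less than $1/\varepsilon$. As $\delta\to0$, the resulting lower bound for the sum in (\ref{norm}) tends to $\int_0^{1/\varepsilon}\psi\,du$. As $\varepsilon\downarrow0$, this integral increases to $[\varphi]$.

For general $\varphi$, apply the above to $\varphi-\varphi(0)$. Adding the constant back changes only the last term of (\ref{norm}), by at most $|\varphi(0)|$. The lower bound $|\varphi(0)|$ is given by $T=0$.
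\end{proof}

For $T\ge0$ the form (\ref{energy}) is closed and does not increase under normal contractions of $f$. Hence $e^{-tT}$ is a symmetric Markov semigroup, and it extends to a strongly continuous contraction semigroup in each $L^p$, $1\le p<\infty$ \cite[Sections 1.3, 1.4]{Da}. Denote its generator by $-T_{[p]}$.

\begin{proposition}\label{spec}
For every nonnegative kernel and $1\le p<\infty$, the spectrum of $T_{[p]}$ coincides with the spectrum of $T$ in $L^2$.
\end{proposition}

\begin{proof}
Let $z$ lie outside the spectrum of $T$. Choose $\varphi\in C^1[0,\infty)$ equal to $(u-z)^{-1}$ on the spectrum and for large $u$. Then $\varphi^\sharp(u)\le C(1+u)^{-2}$. By Theorems \ref{Lp} and \ref{L1}, the resolvent $G_z=(T-z)^{-1}$ extends to a bounded operator in $L^p$. The resolvent identity shows that $1+(z+1)G_z$ is the inverse of $1-(z+1)G_{-1}$ in $L^p$. Since
\[
T_{[p]}-z=(1-(z+1)G_{-1})(T_{[p]}+1),
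\]
the operator $T_{[p]}-z$ has the bounded inverse $G_z$.

Conversely, let a real $z$ lie outside the spectrum of $T_{[p]}$. Then the operators $G_{z+i\varepsilon}$ are bounded in $L^p$ uniformly for small $\varepsilon>0$. They equal their transposes, so the same holds in $L^{p'}$, and by interpolation in $L^2$. Hence $z$ lies outside the spectrum of $T$.
\end{proof}

\noindent{\bf Remark}\qquad For $p=1$ the sign of the kernel matters. On the $2$--adic integers choose a real kernel with $\lambda_I=(-1)^j$ for $\mu(I)=2^{-j}$. Formula (\ref{norm}) and the first recursion in (\ref{rec}) apply to normalized characteristic functions of balls, with $\theta_j=1/2$. The sequence $\eta_j$ diverges unless $\varphi(1)=\varphi(-1)$. So no resolvent of this bounded selfadjoint operator is bounded in $L^1$.

\begin{thebibliography}{99}

\bibitem{VVZ} V.S.Vladimirov, I.V.Volovich, E.I.Zelenov, {\it $p$--Adic Analysis and Mathematical Physics}, World Scientific, 1994.

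\bibitem{Koz02} S.V.Kozyrev, Wavelet theory as $p$--adic spectral analysis, Izv. Math. 66 (2002), 367--376.

\bibitem{KK} A.Yu.Khrennikov, S.V.Kozyrev, Pseudodifferential operators on ultrametric spaces and ultrametric wavelets, Izv. Math. 69 (2005), 989--1003; arXiv:math-ph/0412062.

\bibitem{Koz} S.V.Kozyrev, Ultrametric pseudodifferential operators and wavelets for the case of non homogeneous measure, arXiv:math-ph/0412082.

\bibitem{KK2} A.Yu.Khrennikov, S.V.Kozyrev, Wavelets on ultrametric spaces, Appl. Comput. Harmon. Anal. 19 (2005), 61--76.

\bibitem{BGPW} A.Bendikov, A.Grigor'yan, Ch.Pittet, W.Woess, Isotropic Markov semigroups on ultra-metric spaces, Russian Math. Surveys 69 (2014), 589--680; arXiv:1304.6271.

\bibitem{BK} A.Bendikov, P.Krupski, On the spectrum of the hierarchical Laplacian, Potential Anal. 41 (2014); arXiv:1308.4883.

\bibitem{Ki} J.Kigami, Dirichlet forms and associated heat kernels on the Cantor set induced by random walks on trees, Adv. Math. 225 (2010), 2674--2730.

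\bibitem{ML1} \'A.A.Mor\'an Ledezma, Spectral geometry and heat kernels on phylogenetic trees, arXiv:2603.20922.

\bibitem{ML2} \'A.A.Mor\'an Ledezma, Ultrametric graphons and hierarchical community networks: spectral theory and applications, arXiv:2605.13423.

\bibitem{Wo} W.Woess, Diffusion on homogeneous ultrametric spaces: the contributions of Alessandro Fig\`a-Talamanca, arXiv:2601.02809.

\bibitem{FLS} F.Foutel-Rodier, A.Lambert, E.Schertzer, Exchangeable coalescents, ultrametric spaces, nested interval-partitions: a unifying approach, Ann. Appl. Probab. 31 (2021); arXiv:1807.05165.

\bibitem{BHS} A.Brown, P.R.Halmos, A.L.Shields, Ces\`aro operators, Acta Sci. Math. (Szeged) 26 (1965), 125--137.

\bibitem{EJ} B.Efron, I.M.Johnstone, Fisher's information in terms of the hazard rate, Ann. Statist. 18 (1990), 38--62.

\bibitem{CM} C.S.Chou, P.-A.Meyer, Sur la repr\'esentation des martingales comme int\'egrales stochastiques dans les processus ponctuels, S\'eminaire de Probabilit\'es IX, Lecture Notes in Math. 465, Springer, 1975, 226--236.

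\bibitem{DHJ} P.Diaconis, S.Holmes, S.Janson, Threshold graph limits and random threshold graphs, arXiv:0908.2448.

\bibitem{Bu84} D.L.Burkholder, Boundary value problems and sharp inequalities for martingale transforms, Ann. Probab. 12 (1984), 647--702.

\bibitem{Bu88} D.L.Burkholder, Sharp inequalities for martingales and stochastic integrals, Ast\'erisque 157--158 (1988), 75--94.

\bibitem{LS} L.Lov\'asz, B.Szegedy, Limits of dense graph sequences, J. Combin. Theory Ser. B 96 (2006), 933--957.

\bibitem{BaKu} S.Banach, C.Kuratowski, Sur une g\'en\'eralisation du probl\`eme de la mesure, Fund. Math. 14 (1929), 127--131.

\bibitem{MS} E.Marczewski, R.Sikorski, Measures in non-separable metric spaces, Colloq. Math. 1 (1948), 133--139.

\bibitem{Ha} P.Haj{\l}asz, Sobolev spaces on an arbitrary metric space, Potential Anal. 5 (1996), 403--415.

\bibitem{Da} E.B.Davies, {\it Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

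\end{thebibliography}

\end{document}
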